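\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ind}{\mathrm{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Giuzzi--Zullo theorem\\ on identifiers for MRD-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be an $\FF_{q^n}$-linear rank metric code without words of rank one.
Giuzzi and Zullo proved that if $\cC$ meets its conjugate under a generator of
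the Galois group in codimension two, then $\cC$ has a basis made of two strings
of consecutive conjugates. From this they obtained a characterization of
generalized twisted Gabidulin codes. We give a direct proof, in which the two
strings are read off from a single filtration of $\cC$. It requires neither an
induction on the dimension, nor a study of small dimensions, nor the
corresponding result in codimension one.
\end{abstract}

\section{Introduction}

Codes in the rank metric go back to Delsarte \cite{Delsarte} and Gabidulin
\cite{Gabidulin}, who bounded their size in terms of the minimum distance and
constructed codes meeting the bound. Such optimal codes are said to be
\emph{maximum rank distance} (MRD). The original examples, now named after
Gabidulin, were generalized in \cite{KG}. A second infinite family, the twisted
Gabidulin codes, is due to Sheekey \cite{Sheekey}; see also \cite{LTZ}.

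One way to recognize these codes is to intersect them with their Galois
conjugates. Horlemann-Trautmann and Marshall \cite{HTM} showed that, among
$\FF_{q^n}$-linear MRD-codes, the generalized Gabidulin codes are those for
which $\cC\cap\cC^{[s]}$ has codimension one in $\cC$ for some $s$ coprime to
$n$. Giuzzi and Zullo determined the structure of $\cC$ when the codimension
is two \cite[Theorem 3.6]{GZ}, and used it to characterize the generalized
twisted Gabidulin codes \cite[Theorems 3.9 and 3.10]{GZ}. Their approach was
adapted to linear sets by Zanella and Zullo \cite{ZZ}.

The proof of the structure theorem in \cite{GZ} starts from four lemmas. Three
of them concern Galois-invariant subspaces and use Moore determinants, Dickson
matrices and echelon forms. The fourth settles codimension one by induction.
Dimensions $3$ and $4$ are then treated separately, and a second induction,
with several cases, gives the result.

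Here all of this is replaced by one short lemma and the choice of two vectors.
We filter $\cC$ according to how many consecutive conjugates of a word stay in
$\cC$. Conjugation embeds each quotient of the filtration in the previous one,
and the first quotient is a plane. We choose one vector in the last nonzero
quotient and one in the last quotient which is a plane. Their conjugates form
the required basis.

The ingredients have a history. The dimensions of the iterated intersections
were studied by Neri, Puchinger and Horlemann-Trautmann, who showed that their
successive differences are non-increasing \cite[Proposition 3.6]{NPH}. Li and
Yuan \cite[Proposition 2.3]{LY} prove this inequality by means of the embeddings
just mentioned, written for the inverse automorphism. Our use of the trace is
the usual one in Galois descent. Moving a basis along a sequence of embedded
quotients is the textbook construction of a Jordan basis for a nilpotent map.
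For linear, rather than semilinear, maps, decompositions into strings belong
to the theory of the Kronecker and Brunovsk\'y forms; see
\cite{BSTW,BTW,Brunovsky}. Our contribution is to observe that this
construction gives the whole theorem of Giuzzi and Zullo at once. None of the
results mentioned in this paragraph is assumed below.

\subsection{Structure of the paper}
Section~\ref{prelim} sets up the notation. The complete proof of the structure
theorem consists of Lemma~\ref{filtration} and the proof of
Theorem~\ref{main}, at the beginning of Section~\ref{charact}. The rest of that
section derives the characterization of twisted codes, Theorem~\ref{twisted}.
In Section~\ref{disting} the same filtration is used to shorten the three
computations of the Gabidulin index which need a separate analysis in
\cite{GZ}.

\section{Preliminaries}
\label{prelim}

Write $[i]:=q^i$, with $i$ read modulo $n$, and let $\Tr$ and $\N$ be the trace
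and the norm from $\FF_{q^n}$ to $\FF_q$. The linearized polynomials
$\sum_{i=0}^{n-1}a_ix^{[i]}$ with $a_i\in\FF_{q^n}$ form an $n$-dimensional
$\FF_{q^n}$-vector space $\cL_{n,q}$, which we identify with the set of all
$\FF_q$-linear maps $\FF_{q^n}\to\FF_{q^n}$. The \emph{rank} of a polynomial is
the $\FF_q$-dimension of its image.

By a \emph{code} we mean an $\FF_{q^n}$-subspace of $\cL_{n,q}$. Spans and
dimensions are over $\FF_{q^n}$ unless we say otherwise. A code of dimension
$k$ is MRD if all its nonzero elements have rank at least $n-k+1$. In
particular, an MRD-code with $k<n$ has no element of rank one. Two codes $\cC$
and $\cC'$ are \emph{equivalent} if $\cC=u\circ(\cC')^{\rho}\circ v$, where
$u,v\in\cL_{n,q}$ are invertible and $\rho$ is an automorphism of $\FF_{q^n}$
applied to the coefficients.

Throughout, $s$ is an integer coprime to $n$. We put
$f^{[i]}(x):=f(x)^{[i]}$ and $\cC^{[i]}:=\{f^{[i]}\colon f\in\cC\}$, and
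abbreviate
\[ \sigma f:=f^{[s]}. \]
The map $\sigma$ is a bijection of $\cL_{n,q}$. It is \emph{semilinear}: it is
additive, and $\sigma(\lambda f)=\lambda^{[s]}\sigma f$ for
$\lambda\in\FF_{q^n}$. Since $\lambda\mapsto\lambda^{[s]}$ is a field
automorphism, an injective semilinear map preserves linear independence.

For $0<k<n$ let
\[
\cG_{k,s}:=\langle x,x^{[s]},\ldots,x^{[s(k-1)]}\rangle,\qquad
\cH_{k,s}(\eta):=\langle x+\eta x^{[sk]},x^{[s]},\ldots,x^{[s(k-1)]}\rangle .
\]
Call $\eta\in\FF_{q^n}$ \emph{admissible} if $\eta\neq0$ and
$\N(\eta)\neq(-1)^{nk}$. The $k$-dimensional codes $\cG_{k,s}$ and, for
admissible $\eta$, $\cH_{k,s}(\eta)$ are MRD \cite{KG,LTZ,Sheekey}. The codes
equivalent to them are called \emph{generalized Gabidulin codes} and
\emph{generalized twisted Gabidulin codes}, respectively.

\section{Characterization of generalized twisted Gabidulin codes}
\label{charact}

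For a code $\cC$ and $r\geq0$ define
\[
W_r:=\{f\colon f,\sigma f,\ldots,\sigma^rf\in\cC\},\qquad Q_r:=W_r/W_{r+1}.
\]
Thus $\cC=W_0\supseteq W_1\supseteq\cdots$ is a chain of subspaces, and
\begin{equation}\label{inter}
\sigma^rW_r=\cC\cap\cC^{[s]}\cap\cdots\cap\cC^{[sr]}.
\end{equation}

\begin{lemma}\label{filtration}
Let $\cC$ be a code with no element of rank one. Then $W_{n-1}=\{0\}$, and
$\sigma$ induces an injective semilinear map $Q_r\to Q_{r-1}$ for each
$r\geq1$.
\end{lemma}
\begin{proof}
If $0\neq f\in W_{n-1}$, choose $y,\lambda\in\FF_{q^n}$ with
$\Tr(\lambda f(y))\neq0$. As $\gcd(s,n)=1$, we have
$\Tr\circ(\lambda f)=\sum_{r=0}^{n-1}\lambda^{[sr]}\sigma^rf\in\cC$. This map
has image $\FF_q$, hence rank one, a contradiction.

By definition $\sigma W_r\subseteq W_{r-1}$, and an element $f\in W_r$
satisfies $\sigma f\in W_r$ exactly when $f\in W_{r+1}$. This is the second
claim.
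\end{proof}

We can now prove the structure theorem, \cite[Theorem 3.6]{GZ}.

\begin{theorem}\label{main}
Let $\cC\subseteq\cL_{n,q}$ be a code of dimension $k>2$ with no element of
rank one, and suppose that $V:=\cC\cap\cC^{[s]}$ has dimension $k-2$. Then
there are $p,g\in\cC$ and integers $i\geq j\geq1$ with $i+j=k$ such that
\begin{equation}\label{strings}
\cC=\langle p,p^{[s]},\ldots,p^{[s(i-1)]}\rangle\oplus
    \langle g,g^{[s]},\ldots,g^{[s(j-1)]}\rangle .
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}
\item $\dim(V\cap V^{[s]})=k-3$ and $(i,j)=(k-1,1)$;
\item $\dim(V\cap V^{[s]})=k-4$ and $i,j\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{filtration} the numbers $d_r:=\dim Q_r$ are non-increasing and
have sum $k$, and $d_0=2$ by \eqref{inter}. Let $i$ be the number of nonzero
terms $d_r$, and $j$ the number of terms equal to $2$. Then $i\geq j\geq1$ and
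$i+j=k$.

Choose $p\in W_{i-1}$ with nonzero class in $Q_{i-1}$. By the lemma,
$\sigma^{i-j}p$ has nonzero class in the two-dimensional space $Q_{j-1}$.
Complete it to a basis of $Q_{j-1}$ with the class of some $g\in W_{j-1}$, and
apply $\sigma$ repeatedly:
\[
\begin{array}{ccccccccc}
Q_{i-1}&\hookrightarrow&\cdots&\hookrightarrow&Q_{j-1}&\hookrightarrow&\cdots&\hookrightarrow&Q_0\\[4pt]
p&\mapsto&\cdots&\mapsto&\sigma^{i-j}p&\mapsto&\cdots&\mapsto&\sigma^{i-1}p\\[2pt]
 & & & &g&\mapsto&\cdots&\mapsto&\sigma^{j-1}g
\end{array}
\]
The maps are injective, so the $d_r$ vectors written under $Q_r$ have
independent classes, which therefore form a basis of $Q_r$. Since
$W_i=\{0\}$, all these vectors together form a basis of $\cC$. This is
\eqref{strings}.

Finally, \eqref{inter} gives $\dim(V\cap V^{[s]})=\dim W_2=k-2-d_1$, and
$d_1\neq0$ because $k>2$. If $d_1=1$ then $j=1$, and if $d_1=2$ then
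$j\geq2$.
\end{proof}

\begin{remark}
The argument works for any codimension $d_0=k-\dim V$. Start with a basis of
the last nonzero quotient, and at each step apply $\sigma$ and complete to a
basis of the next quotient in the diagram. The result is a basis of $\cC$ made
of $d_0$ strings of consecutive conjugates, exactly $d_r$ of which have more
than $r$ terms. For $d_0=1$ one recovers the single string of
\cite[Lemma 3.5]{GZ}.
\end{remark}

To pass to twisted codes we have to know how an equivalence acts on
conjugates, since the left factor $u$ need not a priori commute with $\sigma$.
The next lemma deals with this point, which is left implicit in \cite{GZ}. It
is known (see \cite{SVdV}, and \cite[Corollary 5.6]{LTZ2} for the first step),
and we prove it to keep the paper self-contained.

\begin{lemma}\label{equiv}
If $\cC$ and $\cC'$ are equivalent MRD-codes of dimension $k$, with $0<k<n$,
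then $\cC=(\cC')^{\rho}\circ p$ for some automorphism $\rho$ of $\FF_{q^n}$ and
some invertible $p\in\cL_{n,q}$.
\end{lemma}
\begin{proof}
We first show that any $\varphi\in\cL_{n,q}$ with
$\varphi\circ\cC\subseteq\cC$ equals $\varphi(1)x$. The map
$\psi:=\varphi-\varphi(1)x$ satisfies $\psi\circ\cC\subseteq\cC$ and
$\psi(1)=0$. Suppose $\psi(y)\neq0$, and let $U\subseteq\FF_{q^n}$ be an
$\FF_q$-subspace of dimension $d:=n-k+1\geq2$ containing $1$ and $y$. The
requirement $\mathrm{Im}\,f\subseteq U$ amounts to $n(k-1)$ linear conditions
over $\FF_q$, while $\dim_{\FF_q}\cC=nk$. So some nonzero $f\in\cC$ satisfies
it, and $\mathrm{Im}\,f=U$ because $\cC$ is MRD. Then $\psi\circ f\in\cC$ is
nonzero of rank less than $d$, a contradiction.

Now write $\cC=u\circ\cD\circ v$ with $\cD=(\cC')^{\rho_0}$. For
$\alpha\in\FF_{q^n}$ the first step applies to
$\varphi=u\circ(\alpha x)\circ u^{-1}$, so $u(\alpha x)=\theta(\alpha)u(x)$
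for some $\theta(\alpha)\in\FF_{q^n}$. The map $\theta$ is a field
homomorphism fixing $\FF_q$, say $\theta(\alpha)=\alpha^{[t]}$. Setting $x=1$
shows that $u=u(1)x^{[t]}$. Hence $\cC=\cD^{\theta}\circ(x^{[t]}\circ v)$.
\end{proof}

The following statement contains \cite[Theorems 3.9 and 3.10]{GZ}.

\begin{theorem}\label{twisted}
Let $\cC\subseteq\cL_{n,q}$ be a code of dimension $k$, with $2<k<n-1$, which
has no element of rank one (for instance, an MRD-code). Then $\cC$ is
equivalent to $\cH_{k,s}(\eta')$ for some admissible $\eta'$ if and only if
both of the following hold:
\begin{enumerate}
\item $\dim(\cC\cap\cC^{[s]})=k-2$ and
$\dim(\cC\cap\cC^{[s]}\cap\cC^{[2s]})=k-3$, so that
\[ \cC=\langle p^{[s]},p^{[2s]},\ldots,p^{[s(k-1)]}\rangle\oplus\langle g\rangle \]
for some $p,g\in\cL_{n,q}$;
\item $p$ is invertible and $p+\eta p^{[sk]}\in\cC$ for some admissible $\eta$.
\end{enumerate}
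In this case $\cC=\cH_{k,s}(\eta)\circ p$, and $\cC$ is MRD.
\end{theorem}
\begin{proof}
The decomposition in 1 is the first case of Theorem~\ref{main}, with the first
vector renamed $p^{[s]}$. This vector spans the one-dimensional space
$W_{k-2}$, so $p$ is unique up to a scalar $\lambda\neq0$. Replacing $p$ by
$\lambda p$ replaces $\eta$ in 2 by $\eta\lambda/\lambda^{[sk]}$, which has the
same norm. Thus 2 does not depend on the choice of $p$.

If 1 and 2 hold, then $\cC$ contains the $k$-dimensional MRD-code
$\cH_{k,s}(\eta)\circ p$, and so equals it.

Conversely, let $\cC$ be equivalent to $\cH_{k,s}(\eta')$. By
Lemma~\ref{equiv}, $\cC=\cH_{k,s}(\eta)\circ p$ with $p$ invertible and
$\eta=\rho(\eta')$, which is again admissible. The polynomials
$e_r:=p^{[sr]}$, $0\leq r<n$, form a basis of $\cL_{n,q}$, and
\[
\cC=\langle e_0+\eta e_k,e_1,\ldots,e_{k-1}\rangle,\qquad
\cC+\cC^{[s]}=\langle e_0,\ldots,e_{k+1}\rangle .
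\]
As $k+1<n$, the sum has dimension $k+2$. So $V=\cC\cap\cC^{[s]}$ has dimension
$k-2$ and equals $\langle e_2,\ldots,e_{k-1}\rangle$. Then
$V\cap V^{[s]}=\langle e_3,\ldots,e_{k-1}\rangle$ has dimension $k-3$, and
both conditions hold.
\end{proof}

\begin{remark}
The bound $k<n-1$ appears in \cite[Remark 2.5]{GZ} but is not repeated in
\cite[Theorem 3.9]{GZ}. It costs nothing and cannot be dropped: since
$\dim(\cC\cap\cC^{[s]})\geq2k-n$, no code with $k\geq n-1$ satisfies
condition~1, not even $\cH_{n-1,s}(\eta)$. Also, $p$ has to be taken in
$\cL_{n,q}$ rather than in $\cC$, as is done in the restatement of the theorem
in \cite{GZ2}.
\end{remark}

\section{Distinguishers for RM-codes}
\label{disting}

The \emph{Gabidulin index} $\ind(\cC)$, introduced in \cite{GZ}, is the largest
dimension of an $\FF_{q^n}$-subspace of $\cC$ which is a generalized Gabidulin
code. It is bounded by the length of our filtration. Write $V_r$ for the
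intersection \eqref{inter}, so that $V_0=\cC$ and
$V_{r+1}=V_r\cap V_r^{[s]}$.

\begin{proposition}\label{index}
If $V_r=\{0\}$ for every $s$ coprime to $n$, then $\ind(\cC)\leq r$.
\end{proposition}
\begin{proof}
The hypothesis excludes $\cC=\cL_{n,q}$. By Lemma~\ref{equiv}, a generalized
Gabidulin subcode of dimension $l$ is $\cG_{l,s}\circ p$ for some $s$ and some
invertible $p$. For this $s$ we have $0\neq p\in W_{l-1}$, so $l-1<r$.
\end{proof}

Most of the proof of \cite[Theorem 4.2]{GZ} is devoted to the indexes of the
following three codes:
\begin{align*}
\cD_1&=\langle x^{[1]},x^{[2]},x^{[4]},x-\delta^{[5]}x^{[3]}\rangle
 &&(n=6,\ \delta\neq0),\\
\cD_2&=\langle x^{[1]},x^{[3]},x-x^{[2]},x^{[4]}-\delta x\rangle
 &&(n=6,\ q\text{ odd},\ \delta\in\FF_q,\ \delta^2+\delta=1),\\
\cD_4&=\langle x^{[1]},x^{[2]},x^{[3]},x^{[5]},x^{[6]},x-\delta x^{[4]}\rangle
 &&(n=8,\ q\text{ odd},\ \delta^2=-1).
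\end{align*}
We recover these values, and do not revisit the other entries of that theorem.

\begin{corollary}
We have $\ind(\cD_1)=\ind(\cD_2)=2$ and $\ind(\cD_4)=3$.
\end{corollary}
\begin{proof}
Changing $s$ to $-s$ replaces $V_r$ by a conjugate. So it is enough to consider
$s=1$ for $n=6$, and $s=1,3$ for $n=8$. Comparing coefficients, and using
$\delta\neq1$ for $\cD_2$, gives the following table.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Code}&s&V_1&V_2&V_3\\ \hline
\cD_1&1&\langle x^{[2]},\,x^{[1]}-\delta x^{[4]}\rangle&0&0\\ \hline
\cD_2&1&\langle x^{[1]}-x^{[3]},\,x^{[4]}-\delta x^{[2]}\rangle&0&0\\ \hline
\cD_4&1&\langle x^{[2]},x^{[3]},x^{[6]},\,x^{[1]}-\delta^{[1]}x^{[5]}\rangle
 &\langle x^{[3]},\,x^{[2]}-\delta^{[2]}x^{[6]}\rangle&0\\ \hline
\cD_4&3&\langle x^{[1]},x^{[5]},x^{[6]},\,x-\delta x^{[4]}\rangle
 &\langle x^{[1]},\,x-\delta x^{[4]}\rangle&0\\ \hline
\end{array}
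\]
Proposition~\ref{index} now gives the upper bounds. For the lower bounds,
$\cD_1$ contains $\cG_{2,1}\circ x^{[1]}$, $\cD_4$ contains
$\cG_{3,1}\circ x^{[1]}$, and $\cD_2$ contains $\cG_{2,1}\circ p$ with
$p=x^{[3]}-\delta x^{[1]}$. This $p$ is invertible. Indeed, if $p(y)=0$ then
$z:=y^{[1]}$ satisfies $z^{[2]}=\delta z$, so $z=z^{[6]}=\delta^3z$. Since
$\delta^3=2\delta-1\neq1$, we get $z=0$.
\end{proof}

\end{document}
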